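\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dlog}{\,d\log}

\begin{document}

\title[Rational and trigonometric solutions of the WDVV equations]{On the classification of Legendre transformations between rational and trigonometric solutions of the WDVV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Legendre transformations are known to connect rational and trigonometric solutions of the WDVV equations of classical type. In this paper the converse problem is studied, for arbitrary Legendre fields. The Euclidean $\vee$-systems with a trigonometric transform are classified, as are the Coxeter systems with real multiplicities of either sign. The second list contains two exceptional cases, of types $F_4$ and $G_2$. It is also shown that the trigonometric solutions attached to the five exceptional root systems are not transforms of any rational solution.
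\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n\geq2$ with a constant metric $\eta=(\,,)$. The WDVV equations for a function $F$ on $V$ are
\[
F_i\,\eta^{-1}F_j=F_j\,\eta^{-1}F_i\,,\qquad (F_i)_{kl}=\frac{\partial^3F}{\partial x^i\partial x^k\partial x^l}\,.
\]
Regard the Hessian $H$ of $F$ as a symmetric operator and put $\Omega=dH$. Then $\Omega(u)v=\Omega(v)u$ is the associated product of vectors, and the equations read $\Omega\wedge\Omega=0$. Quadratic terms in $F$, and so constants in $H$, will be ignored.

For a constant vector $\gamma$, Dubrovin's Legendre transform $\hat F=S_\gamma F$ is defined \cite{D} by
\[
y=H(x)\gamma\,,\qquad \hat H(y)=H(x)\,.
\]
More generally, we call $F$ and $\hat F$ \emph{Legendre equivalent} if $\hat H(y)=H(x)$ for some local change of coordinates $x\mapsto y$. By \cite[Sections 4, 5]{SS1} this covers the transformations generated by arbitrary Legendre fields, among them the twisted transformations of \cite{RS}.

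Let $\A\subset V$ be a finite set of pairwise non-parallel vectors with multiplicities $c_\alpha\neq0$. Write $\alpha(x)=(\alpha,x)$, and for a subspace $\Pi$ put $G_\Pi=\sum_{\alpha\in\A\cap\Pi}c_\alpha\,\alpha\otimes\alpha$. Suppose that $G_V$ is a non-zero scalar, normalised to $\Id$ unless stated otherwise. The function
\begin{equation}\label{rat}
F=\frac12\sum_{\alpha\in\A}c_\alpha\,\alpha(x)^2\log\alpha(x)\,,\qquad
\Omega=\sum_{\alpha\in\A}c_\alpha\,\alpha\otimes\alpha\dlog\alpha(x)\,,
\end{equation}
is a solution exactly when, for every plane $\Pi$, each $\alpha\in\A\cap\Pi$ is an eigenvector of $G_\Pi$ \cite{V,FV2}. Then $\A$ is a \emph{$\vee$-system} and $F$ is a \emph{rational} solution. Vectors may be rescaled, keeping $c_\alpha\,\alpha\otimes\alpha$ fixed. We call $\A$ \emph{real} if the $c_\alpha$ are real and $V$ is the complexification of a Euclidean space containing $\A$, and \emph{Euclidean} if in addition all $c_\alpha>0$. It is \emph{irreducible} if it does not split into two mutually orthogonal parts.

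A solution is \emph{trigonometric} if
\begin{equation}\label{trig}
\hat F={\rm cubic}+\sum_j m_j\,Li_3\big(s_je^{\beta_j(y)}\big)\,,\qquad m_j,s_j\in\CC^*,
\end{equation}
where the $\beta_j$ lie in a lattice, that is, a group generated by linearly independent vectors (cf.\ \cite{F,AF1}). The unity field need not be flat. We put $f(z)=-Li_3(e^z)-z^3/12$, so that $f''(z)=\log\sinh(z/2)$ up to a constant.

Riley and Strachan \cite{RS} found a Legendre equivalence between rational and trigonometric solutions of type $A$, and expected their construction to extend to every Weyl group. Stedman and Strachan \cite{SS2} treated the classical extended affine Weyl groups. Their method needs small orbits, which $F_4$ and $E_{6,7,8}$ do not have. Feigin, Kaminski and Strachan \cite{FKS} computed the transforms of the multi-parameter families $A_n$ and $B_n$ of \cite{CV} along coordinate directions; see also \cite{K,BFKPS}. These works construct equivalences, and to our knowledge no converse is known. The following example shows that the answer is not confined to the classical types.

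\begin{example}\label{G2}
Take unit vectors in the plane with $a_1+a_2+a_3=0$, and put $b_1=(a_2-a_3)/\sqrt3$ and cyclically. Give the $a_i$ multiplicity $1$ and the $b_i$ multiplicity $-1/3$. This is a $\vee$-system of type $G_2$. The quartics $w_i=a_i(x)^3b_i(x)$ satisfy $w_1+w_2+w_3=0$, and $H=\frac13\sum a_i\otimes a_i\log w_i$ modulo scalar operators. In the basis $a_3,b_3$, with $\gamma=a_3$,
\[
y_1=H_{11}\,,\quad y_2=H_{12}=-\tfrac{\sqrt3}{12}\log\frac{w_1}{w_2}\,,\quad
H_{22}=y_1-\tfrac13\log\cosh(2\sqrt3\,y_2)\,.
\]
After a shift of $y_2$ this gives $S_\gamma F=\frac16y_1^3+\frac12y_1y_2^2-\frac1{144}f(4\sqrt3\,y_2)$.
\end{example}

This paper has two aims. The first is to decide which rational solutions have a trigonometric transform. This is done for all irreducible Euclidean $\vee$-systems (Theorem \ref{euclid}), without using any classification of such systems, and for all irreducible Coxeter systems with real invariant multiplicities (Theorem \ref{coxeter}). The second is to answer the question of \cite{RS} from the trigonometric side. The solutions of types $G_2,F_4,E_6,E_7,E_8$ have no rational transform, even among complex $\vee$-systems (Theorem \ref{except}).

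\section{Reduction to flat Legendre transformations}

The definition of a $\vee$-system has the following consequences.
\begin{itemize}
\item[(V1)] For any subspace $\Pi$, each $\alpha\in\A\cap\Pi$ is an eigenvector of $G_\Pi$ (sum over the planes through $\alpha$). Hence $G_\Pi$ commutes with $G_{\Pi'}$ if $\Pi'\subset\Pi$.
\item[(V2)] Let $\A$ be real. If a plane $\Pi$ contains exactly two vectors of $\A$, they are orthogonal. If it contains more, $G_\Pi$ is a multiple of the orthogonal projection onto $\Pi$.
\item[(V3)] If $\A$ is real and irreducible, the operators $\alpha\otimes\alpha$ have no common invariant subspace other than $0$ and $V$. The same then holds for the values of $\Omega$ on any open set.
\end{itemize}

The traceless part of an operator $B$ is written $B^\circ$. Since $G_V^\circ=0$, the form $\Omega^\circ$ is unchanged when all $\alpha(x)$ are divided by one function. It is therefore a rational form on $\mathbb P(V)$.

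Let $\omega=\sum R_j\dlog g_j$ with constant $R_j$, and let $D$ be a prime divisor with local equation $t$. Put $n_j={\rm ord}_D\,g_j$. The \emph{residue} of $\omega$ is $\sum n_jR_j$, and its \emph{finite part} is $\omega^D=\sum R_j\dlog(g_jt^{-n_j})|_D$.

For example, let $\A$ be real, let $\Pi$ be spanned by vectors of $\A$, and put $X=\Pi^\perp$. Substitute $x=p+tu$, with $p\in X$ and $u$ fixed and generic. At $t=0$ the residue of $\Omega$ is $G_\Pi$ and the finite part is
\begin{equation}\label{restr}
\sum_{\alpha\notin\Pi}c_\alpha\,\alpha\otimes\alpha\dlog\alpha(p)\,.
\end{equation}
After collecting terms, its coefficients are $G_{\Pi+\CC\alpha}-G_\Pi$. By (V1) they preserve $\Pi$ and $X$. The $X$-block $\Omega_X$ satisfies $\Omega_X\wedge\Omega_X=0$, by letting $t\to0$. It is the form (\ref{rat}) of the \emph{restricted system} $\A_X$, obtained by projecting $\A$ to $X$ \cite{FV1}. We write $\gamma=\gamma_\Pi+\gamma_X$.

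In the rest of this section $\A$ is real and irreducible. The first lemma uses the rotation coefficients of \cite{D}.

\begin{lem}\label{gauss}
(a) The map $x\mapsto\{\Omega_x(u):u\in V\}$ to the Grassmannian has generic rank $n-1$. (b) For every $\gamma\neq0$ the operator $\Omega_x(\gamma)$ is generically invertible, so that $y=H\gamma$ is a coordinate system.
\end{lem}

\begin{proof}
For real $x,u$ the operators $\Omega(u)$ are real, symmetric and commuting. They form an $n$-dimensional space, since $\Omega(u)x=u$. So locally $\Omega=\sum\theta_i\,\varepsilon_i\otimes\varepsilon_i$, with an analytic orthonormal frame $\varepsilon_i$ and independent $1$-forms $\theta_i$. The off-diagonal part of $d\Omega=0$ gives $(d\varepsilon_i,\varepsilon_j)=b_{ij}(\theta_i-\theta_j)$. The graph whose edges are the pairs with $b_{ij}\not\equiv0$ is connected, since each component spans a constant invariant subspace.

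At a generic point, a vector $u$ in the kernel of the differential in (a) thus has all $\theta_i(u)$ equal. Then $\Omega(u)$ is scalar and $u$ is parallel to $x$.

For (b) put $\psi_i=(\gamma,\varepsilon_i)$, so that $\Omega(\gamma)u=\sum\theta_i(u)\psi_i\varepsilon_i$. We have $d\psi_i=\sum_jb_{ij}\psi_j(\theta_i-\theta_j)$. If one $\psi_i$ vanished identically then so would its neighbours in the graph, and hence $\gamma$.
\end{proof}

\begin{lem}\label{crit}
Let $\gamma\neq0$ and $y=H\gamma$. Suppose that
\[
\Omega^\circ=C(dy)+\sum_jR_j\dlog\big(1-s_je^{\beta_j(y)}\big)\,,
\]
where $C$ is linear, the coefficients are constant symmetric operators and the $\beta_j$ lie in a lattice. Then $S_\gamma F$ is trigonometric.
\end{lem}

\begin{proof}
Write $\Omega=\Omega^\circ+\theta\,\Id$. As $\theta\gamma=dy-\Omega^\circ\gamma$, the form $\Omega$ has an expression of the same kind. By factorising binomials and changing signs of the $\beta_j$ we may assume that the $\beta_j$ are primitive and the divisors $s_je^{\beta_j}=1$ are distinct. The functions $1$ and $(1-s_je^{\beta_j})^{-1}$ are then linearly independent. So the identity $\Omega\wedge dy=\Omega\wedge\Omega\gamma=0$ holds term by term. It says that the constant part comes from a cubic and that each $R_j$ is a multiple of $\beta_j\otimes\beta_j$.
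\end{proof}

The same reduction puts any trigonometric solution in the form
\begin{equation}\label{hatomega}
\hat\Omega=C(dy)-\sum_jm_j\,\beta_j\otimes\beta_j\dlog\big(1-s_je^{\beta_j(y)}\big)\,,
\end{equation}
where the $\beta_j$ are primitive in a lattice $\Lambda$ with the same linear span, and define distinct divisors in the torus $T={\rm Hom}(\Lambda,\CC^*)$. Given a Legendre equivalence, we regard
\[
\PP=\CC(\mathbb P(V))\,,\qquad\TT=\CC(T)=\CC\big(e^{\beta(y)}:\beta\in\Lambda\big)
\]
as subfields of one field of meromorphic germs.

\begin{prop}\label{flat}
If $F$ is Legendre equivalent to a trigonometric solution, then $S_\gamma F$ is trigonometric for some real $\gamma\neq0$. For this transform $\Lambda$ is real and spans $\gamma^\perp$, the fields $\PP$ and $\TT$ are finite over $\PP\cap\TT$, and
\begin{equation}\label{horn}
e^{\beta(y)}={\rm const}\prod_{\alpha\in\A}\alpha(x)^{c_\alpha\alpha(\gamma)\alpha(\beta)}\qquad(\beta\in\Lambda)
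\end{equation}
has rational exponents.
\end{prop}

\begin{proof}
Ratios of Pl\"ucker coordinates of the map in Lemma \ref{gauss}(a) lie in $\PP\cap\TT$. This field therefore has transcendence degree $n-1$, and $\Lambda$ has rank $n-1$ or $n$.

\emph{Rank $n-1$.} Both fields are finite over $\PP\cap\TT$. The Euler field $\sum x^i\partial_{x^i}$ annihilates $\PP$, and hence $\TT$. In the coordinates $y$ it thus equals $g\gamma$, where $\gamma$ spans $\Lambda^\perp$ and $g$ is a function. Evaluating $\Omega=\hat\Omega$ on it gives $\Id=g\,C(\gamma)$. So $g$ is constant, and we may take $g=1$. Then $dy=\hat\Omega\gamma=\Omega\gamma$, and $\hat F=S_\gamma F$ up to a shift of $y$.

On a model of the compositum $\PP\TT$, take residues along a divisor lying over $s_je^{\beta_j}=1$. This shows that a non-zero multiple of $\beta_j\otimes\beta_j$ differs from a real symmetric operator by a scalar. Hence $\beta_j$ is proportional to a real vector, and so is $\gamma$. Rescaling $y$, we take $\gamma$ real. The exponents in (\ref{horn}) are rational because the product is algebraic over $\PP$. The $\alpha$ with $\alpha(\gamma)\ne0$ span $V$ by Lemma \ref{gauss}(b), so $\Lambda$ is real.

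\emph{Rank $n$.} Now $\PP\TT$ is the function field of a curve over $\PP$, on which some $e^{\beta(y)}$ is non-constant and so has a zero. This zero is a prime divisor $D$ on a smooth model of $\PP\TT$, and $D$ dominates $\mathbb P(V)$. There is a vector $v\neq0$ with ${\rm ord}_D\,e^{\beta(y)}=\beta(v)$ for all $\beta\in\Lambda$; it is the residue of $dy$. Write $\hat\Omega=\Omega^\circ+\theta\,\Id$ and let $\tau$ be the residue of $\theta$. The form $\Omega^\circ$ is regular along $D$, so the residue of $\hat\Omega\wedge dy=0$ is
\[
\tau\,(dy)^D=\Omega^\circ v+\theta^Dv\,.
\]
If $\tau=0$ then $\CC v$ is invariant, contrary to (V3). Put $\gamma=v/\tau$ and $Y=H\gamma$. Then $(dy)^D=dY$ modulo $\gamma$. For non-zero $\beta\in\Lambda\cap\gamma^\perp$ it follows that $e^{\beta(y)}|_D={\rm const}\cdot e^{\beta(Y)}$, which is non-constant by Lemma \ref{gauss}(b).

Choose the signs in (\ref{hatomega}) so that $\beta_j(v)\geq0$. No logarithmic term then has a residue along $D$, and those with $\beta_j(v)>0$ have zero finite part. Thus $C(\gamma)=\Id$, and the finite part of $\Omega^\circ=\hat\Omega^\circ$ is
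\[
\Omega^\circ=C(dY)^\circ-\sum_{\beta_j(\gamma)=0}m_j(\beta_j\otimes\beta_j)^\circ\dlog\big(1-s_j'e^{\beta_j(Y)}\big)\,.
\]
By Lemma \ref{crit}, $S_\gamma F$ is trigonometric. Its lattice lies in $\gamma^\perp$, so the first case applies to it.
\end{proof}

\section{Euclidean $\vee$-systems}

Let $\A$ be irreducible and Euclidean. Until Theorem \ref{euclid} we assume that $S_\gamma F$ is trigonometric, with $\gamma$ as in Proposition \ref{flat} and $|\gamma|=1$. We show first that the map (\ref{horn}) has a rational inverse.

Call $v:\A\to\mathbb R$ \emph{admissible} if every set $\{\alpha:v_\alpha\geq l\}$ is the intersection of $\A$ with a subspace. The orders of the functions $\alpha(x)$ along a divisor have this property.

\begin{lem}\label{inj}
An admissible $v$ is determined by $R(v)=\sum v_\alpha c_\alpha\,\alpha\otimes\alpha$. Hence $R(v)^\circ$ determines $v$ up to an additive constant.
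\end{lem}

\begin{proof}
Let $B=\A\cap\Pi$ be one of the sets $\{v\geq l\}$, with $\Pi={\rm span}\,B$. Suppose that $B$ and $R_B=\sum_Bv_\alpha c_\alpha\,\alpha\otimes\alpha$ are known, and let $l=\min_Bv$. Then $R_B-lG_\Pi$ is positive semi-definite, and its image is the proper subspace of $\Pi$ spanned by $B'=\{v>l\}$. As $G_\Pi$ is positive definite on $\Pi$, no larger value of $l$ gives a positive semi-definite operator. So $l$, $B'$ and $R_{B'}$ are determined. Start from $B=\A$ and repeat.
\end{proof}

\begin{lem}\label{birat}
$\PP\subset\TT$.
\end{lem}

\begin{proof}
Normalise $x$ by $\alpha_0(x)=1$ for one $\alpha_0\in\A$. Let $\sigma$ be a $\TT$-automorphism of the normal closure of $\PP\TT$ over $\TT$. It fixes $\Omega^\circ$. By Lemma \ref{inj}, $\alpha(x)$ and $\alpha(\sigma x)$ have the same divisor on a smooth projective model, so $\alpha(\sigma x)=\lambda_\alpha\alpha(x)$ with $\lambda_\alpha$ constant. Then $\sigma x=Lx$ for the symmetric operator $L=\sum\lambda_\alpha c_\alpha\,\alpha\otimes\alpha$, and $L\alpha=\lambda_\alpha\alpha$. By irreducibility all $\lambda_\alpha$ equal $\lambda_{\alpha_0}=1$. So $\sigma$ fixes $\PP$.
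\end{proof}

Let $S$ be the set of $\alpha\in\A$ with $\alpha(\gamma)\neq0$, rescaled so that $\alpha(\gamma)=1$. It spans $V$, and $\sum_Sc_\alpha\alpha=\gamma$. Let $K$ be the real cone on which all $\alpha\in S$ are positive. After analytic continuation and a shift,
\[
y=\sum_{\alpha\in S}c_\alpha\,\alpha\log\alpha(x)
\]
is real on $K$. By Lemma \ref{birat} there is a rational map $\Phi:T\dashrightarrow\mathbb P(V)$ with $\Phi(e^{y(x)})=[x]$.

Every real $y$ is attained on $K$ (this is Birch's theorem). Indeed, the function $\sum_Sc_\alpha\alpha(x)(\log\alpha(x)-1)-(y,x)$ on $\overline K$ tends to $+\infty$ at infinity. At boundary points its derivative along $\gamma$ is $-\infty$. It therefore has an interior minimum.

\begin{lem}\label{face}
Let $\Pi\neq0$ be spanned by a subset of $S$, with $\gamma\notin\Pi$. Then there is a real $p$ such that $\alpha(p)=0$ on $S\cap\Pi$ and $\alpha(p)>0$ on $S\setminus\Pi$.
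\end{lem}

\begin{proof}
Put $X=\Pi^\perp$. We first check that $\A_X$ is irreducible. By induction it is enough to treat $X=\alpha^\perp$. Suppose that $\A\setminus\{\alpha\}=B_1\sqcup B_2$, with mutually orthogonal projections. Any $\beta_1\in B_1$ and $\beta_2\in B_2$ are alone in their plane, so $0=(\beta_1,\beta_2)=\alpha(\beta_1)\alpha(\beta_2)/|\alpha|^2$. One of the $B_i$ is then orthogonal to the rest of $\A$, and must be empty.

For $p\in X$ and $u\in V$ we have $y(p+tu)=w\log t+y^0(p,u)+O(t)$, where $w=\sum_{S\cap\Pi}c_\alpha\alpha$ and
\[
y^0=\sum_{S\cap\Pi}c_\alpha\,\alpha\log\alpha(u)+\sum_{S\setminus\Pi}c_\alpha\,\alpha\log\alpha(p)\,.
\]
The $u$-derivative of $y^0$ has image $\Pi$ at $u=\gamma$, and hence generically. Modulo $\Pi$, the $p$-derivative is $\Omega_X(\gamma_X)$, by (\ref{restr}). Since $\gamma_X\ne0$, this is generically invertible by Lemma \ref{gauss}(b), or trivially if $\dim X=1$. Thus $y^0$ is generically a submersion.

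The vector $w$ is rational with respect to $\Lambda$ and is not parallel to $\gamma$. Adjoin to $T$ the toric divisor $D_w$ of the ray through $w$. As $t\to0$, the point $e^{y(p+tu)}$ tends to the point of $D_w$ given by $y^0$, and these limits fill an open subset of $D_w$. The map $\Phi$ is regular at the generic point of $D_w$, so it sends $D_w$ dominantly to $\mathbb P(X)$.

The positive real points of $D_w$ are Zariski dense. They are limits of points $e^y$ with $y$ real, which $\Phi$ sends into $\mathbb P(K)$. Hence $\overline K\cap X$ is Zariski dense in $X$. A generic point $p$ of it has the required property.
\end{proof}

Put $S'=S\setminus\{\gamma\}$ and $\bar\alpha=\alpha-\gamma$. The $\bar\alpha$ span $\gamma^\perp$, and $\sum_{S'}c_\alpha\bar\alpha=0$.

\begin{prop}\label{blocks}
(a) If $I\subset S'$ and the $\bar\alpha$, $\alpha\in I$, are independent, then $S\cap{\rm span}\,I=I$.

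(b) There is a partition $S'=S_1\sqcup\dots\sqcup S_m$ such that the linear relations among the $\bar\alpha$ are generated by $\sum_{S_a}c_\alpha\bar\alpha=0$.

(c) Either $m=1$, or every $S_a$ has two elements.

(d) Every vector of $\A\setminus S$ is parallel to a difference of two elements of $S'$.
\end{prop}

\begin{proof}
(a) Independence gives $\gamma\notin{\rm span}\,I$, so Lemma \ref{face} provides a point $p_I$. The case $|I|=1$ shows that each element of $S'$ is a vertex of the convex hull of $S$. An element $\sum_Ia_\alpha\alpha$ of $S$ has $\sum a_\alpha=1$, and pairing with $p_{I\setminus\{\alpha\}}$ gives $a_\alpha\geq0$. Being a vertex, it lies in $I$.

(b) Normalise $(\gamma,p_I)=1$. Then $\bar\alpha(p_I)=-1$ on $I$, and $\bar\alpha(p_I)>-1$ on $S'\setminus I$. Suppose that a minimal relation has coefficients of both signs, say $\sum_Ia_\alpha\bar\alpha=\sum_Jb_\alpha\bar\alpha$ with $a_\alpha,b_\alpha>0$. Pairing with $p_I$ gives $\sum a_\alpha<\sum b_\alpha$, and pairing with $p_J$ gives the opposite. So every minimal relation has coefficients of one sign.

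Choose a basis among the $\bar\alpha$. Each remaining vector has non-positive coordinates. If two of them involved the same basis vector, exchanging that vector for the first would give the second a positive coordinate, which is impossible. So the relations are generated by relations with disjoint supports. Comparison with $\sum_{S'}c_\alpha\bar\alpha=0$ gives (b).

(c) Fix $\alpha_a\in S_a$ and put $z_\alpha=\alpha(x)/\alpha_a(x)$ for $\alpha\in S_a$. The projection of $y$ to $\gamma^\perp$ is $\sum c_\alpha\bar\alpha\log z_\alpha$. Hence the $n-1$ non-trivial $\log z_\alpha$ are independent linear functions of $y$. By Lemma \ref{birat} the $z_\alpha$ are characters of $T$, and they define an isogeny $T\to T'=(\CC^*)^{n-1}$. By (b), $\gamma(x)/\alpha_a(x)$ is a positive multiple of $\ell_a=\sum_{S_a}c_\alpha z_\alpha$. So $T'$ is birational to $\mathbb P(V)$.

Let $m\geq2$. Along $\ell_a=0$ the function $\alpha(x)/\gamma(x)$ has order $-1$ for $\alpha\in S_a$ and order $0$ on the other blocks. By Lemma \ref{inj}, $\Omega^\circ$ has a pole there. But by (\ref{hatomega}) its polar divisors in $T'$ are translates of subtori. Thus $\ell_a$ is a binomial.

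(d) Given $\beta\in\A\setminus S$, choose $\alpha\in S'$ with $(\alpha,\beta)\neq0$. By (V2) their plane $\Pi$ contains a further vector of $\A$, necessarily in $S$. If this is $\gamma$, then $G_\Pi\gamma=\sum_{S\cap\Pi}c_{\alpha'}\alpha'$ is parallel to $\gamma$. So $\Pi$ contains a second element of $S'$ in any case.
\end{proof}

In the following list the $e_i$ are linear coordinates, the metric is the one for which $G_V=\Id$, and vectors of multiplicity zero are omitted. The first two families are those of \cite{CV}. The third is the family attached to $D(2,1;\lambda)$ in \cite{FV2}.

\begin{thm}\label{euclid}
The rational solution of an irreducible Euclidean $\vee$-system of rank $n\geq2$ is Legendre equivalent to a trigonometric solution if and only if the system is one of the following:
\begin{itemize}
\item[(i)] $e_i-e_j$, $0\leq i<j\leq n$, with multiplicities $k_ik_j$;
\item[(ii)] $e_i\pm e_j$, $1\leq i<j\leq n$, with multiplicities $k_ik_j$, and $e_i$ with multiplicities $2k_i(k_i+k_0)$;
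\item[(iii)] $e_1\pm e_2\pm e_3$ with multiplicity $1$, and $e_1,e_2,e_3$ with multiplicities $k_i-4$, where $\sum k_i^{-1}=\frac12$;
\item[(iv)] four vectors in a plane, two of which are orthogonal.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Sufficiency.} Cases (i) and (ii) are due to \cite{FKS}, and all four follow from Lemma \ref{crit}. In (i) put $\xi_i=e_i-e_0$ and choose $\gamma$ with all $\xi_i(\gamma)=1$. The $\log\xi_i(x)$ are linear in $y$, and each $\alpha(x)$ is a monomial or binomial in the $\xi_i(x)$. In (iv) let $\gamma$ be one of the orthogonal pair, and let $z$ be the ratio of the two forms outside this pair. Then $\log z$ is linear in $y$, and $z$ is a coordinate on $\mathbb P(V)$.

In (ii) and (iii) take $\gamma=e_1$. Put $u_a=e_{a+1}$ in (ii) and $u_{1,2}=e_2\pm e_3$ in (iii). Regarding vectors as linear functions, let $z_a=(e_1+u_a)/(e_1-u_a)$. Then $\log z_a$ is linear in $y$, and
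\[
\frac{u_a}{e_1}=\frac{z_a-1}{z_a+1}\,,\quad
\frac{u_a+u_b}{e_1}=\frac{2(z_az_b-1)}{(z_a+1)(z_b+1)}\,,\quad
\frac{u_a-u_b}{e_1}=\frac{2(z_a-z_b)}{(z_a+1)(z_b+1)}\,.
\]
Also $(e_1-u_a)/e_1=2/(z_a+1)$, so Lemma \ref{crit} applies. Positivity was not used here.

\emph{Necessity.} We use Propositions \ref{flat} and \ref{blocks}. If $n=2$ then $|S'|=2$, and any other vector is parallel or orthogonal to $\gamma$. This gives (i) or (iv). Let $n\geq3$.

We note first that if $\A$ consists of a basis $\xi_1,\dots,\xi_n$ and all the $\xi_i-\xi_j$, with multiplicities $c_i$ and $c_{ij}$, then it is of type (i). By (V2), $\xi_l\perp\xi_i-\xi_j$ for distinct indices, so $(\xi_i,\xi_j)$ has the same value $g$ for all $i\ne j$. The coefficient of $\xi_i$ in $G_V\xi_j=\xi_j$ gives $c_{ij}(|\xi_j|^2-g)=gc_i$. This forces $g\ne0$, and symmetry then gives $c_{ij}=\lambda c_ic_j$, as required.

Suppose that $m=1$. Then $S'$ is a basis $\xi_1,\dots,\xi_n$ in which $\gamma$ has positive coordinates. If $\gamma$ were in $\A$, then by (d) it would be alone with $\xi_1$ in their plane, contrary to (V2). So $\A$ consists of the $\xi_i$ and some of their differences. By $G_V=\Id$, the inverse of the Gram matrix of the $\xi_i$ has off-diagonal entries $-c_{ij}\leq0$. It is positive definite and irreducible, so its inverse has positive entries. By (V2) all the differences occur, and we obtain (i).

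Now suppose that $m=n-1$. Write $S_a=\{\gamma\pm p_a^\pm\nu_a\}$, where the unit vectors $\nu_a$ form a basis of $\gamma^\perp$ and $p_a^\pm>0$. The multiplicities are $\mu_a/p_a^\pm$ for some $\mu_a>0$. Put $u_a=p_a^+\nu_a$.

Take $a\neq b$, $\alpha=\gamma+\epsilon p_a^\epsilon\nu_a$ and $\alpha'=\gamma+\delta p_b^\delta\nu_b$, and let $g=(\nu_a,\nu_b)$. By (a), the only other vector of $\A$ that their plane $\Pi$ can contain is $\alpha-\alpha'$. By (V2) it occurs exactly when $(\alpha,\alpha')\neq0$. In that case $G_\Pi\gamma\perp\alpha-\alpha'$, which reads
\begin{equation}\label{pair}
p_a^\epsilon(\mu_a+\epsilon\delta g\mu_b)=p_b^\delta(\mu_b+\epsilon\delta g\mu_a)\,.
\end{equation}
Two further consequences of (V2) will be needed. If $\alpha-\alpha'\in\A$, then it is orthogonal to $\nu_c$ for $c\neq a,b$. If $\nu_a\in\A$, then it is orthogonal to $\nu_c$ for $c\ne a$. In each case the vector is alone in a plane with an element of $S_c$.

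Choose signs so that $g\geq0$. For $\epsilon=\delta$ we have $(\alpha,\alpha')>0$, so (\ref{pair}) gives $p_a^-/p_a^+=p_b^-/p_b^+$. Call this ratio $\rho$. The two pairs with $\epsilon\neq\delta$ then have the same inner product $1-\rho(u_a,u_b)$. Say that $\{a,b\}$ is of type A if this vanishes, which forces $g>0$, and of type B otherwise. For type B all four equations (\ref{pair}) hold. As $g<1$, they give $\rho=1$ and $g(\mu_a-\mu_b)=0$. There are three cases.

\emph{All pairs are of type A.} Choose signs with $(\nu_1,\nu_b)>0$ for all $b$. From $u_1-u_b\perp\nu_c$ we get $(\nu_b,\nu_c)>0$, so $\rho$ is common to all blocks. No $\nu_a$ lies in $\A$. Since $\rho(u_1,u_2)=1$, the strict Cauchy--Schwarz inequality gives $\rho|u_a|^2\neq1$ for some $a$. The two vectors of $S_a$ are then not orthogonal, so $\gamma\in\A$. Thus $\A$ consists of $\xi_a=\gamma+u_a$, $\xi_n=(1+\rho^{-1})\gamma$ and all their differences. This is (i).

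\emph{Some pair $\{a,b\}$ is of type B, and $m\geq3$ or $g=0$.} Every other $\nu_c$ is orthogonal to $u_a\pm u_b$, so $\{a,c\}$ and $\{b,c\}$ are of type B. Repeating the argument shows that all the $\nu_a$ are orthogonal. With $e_1=\gamma$ and $e_{a+1}=u_a$, the system consists of all $e_i\pm e_j$ and some $e_i$. Put $h_i=|e_i|^{-2}$. By $G_V=\Id$ the vectors $e_i\pm e_j$ have the same multiplicity $c_{ij}$, and $e_i$ has multiplicity $h_i-2\sum_{j\ne i}c_{ij}$. In the plane $\Pi$ of $e_i-e_j$ and $e_i-e_l$ we have $G_\Pi e_i\perp e_j-e_l$, that is, $c_{ij}/h_j=c_{il}/h_l$. So $c_{ij}=\lambda h_ih_j$. This is (ii), with $k_i=\sqrt\lambda\,h_i$ and $k_0=(2\sqrt\lambda)^{-1}-\sum_{i\geq1}k_i$.

\emph{$m=2$, the pair is of type B, and $g\neq0$.} Then $\mu_1=\mu_2$, all the $p_a^\pm$ are equal, and $\nu_1,\nu_2\notin\A$. The vectors $e_1=\gamma$ and $e_{2,3}=\frac12(u_1\pm u_2)$ are orthogonal. The system consists of $e_1\pm e_2\pm e_3$, with a common multiplicity, and some $e_i$. Rescale to make the common multiplicity $1$, and put $k_i=|e_i|^{-2}$. By $G_V=\Id$ the multiplicity of $e_i$ is $k_i-4$. In the plane of $e_1+e_2$ and $e_3$, (V2) gives $2/k_1+2/k_2=1-2/k_3$. This is (iii).
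\end{proof}

\section{Rational solutions and Coxeter groups}

We now allow real multiplicities of either sign. The \emph{weight} $\kappa_\alpha=c_\alpha|\alpha|^2$ does not depend on the scaling of $\alpha$, and $\sum\kappa_\alpha=n$.

\begin{prop}\label{planar}
An irreducible real $\vee$-system of rank two with a trigonometric transform has at most six vectors. If it is the system $G_2$ with invariant multiplicities, its two weights are $1$ and $-\frac13$.
\end{prop}

\begin{proof}
Take $\gamma$ as in Proposition \ref{flat}, and let $\Lambda=\mathbb Z\beta$ and $q=e^{\beta(y)}$. Some power of $q$ lies in $\PP$, so $\PP\cap\TT=\CC(z)$ with $z$ a power of $q$. The entries of $\Omega^\circ/d\log z$ lie in this field. Hence $\Omega^\circ$ is the pull-back of a rational form under $z:\mathbb P(V)\to\mathbb P^1$. Let that form have $N$ poles, and let $d=\deg z$.

The form $\Omega^\circ$ has simple poles at the points $\alpha(x)=0$. Elsewhere it is regular and non-zero, because $\Omega(u)$ is scalar only for $u$ parallel to $x$. So $z$ is an unramified covering away from the poles, and $|\A|-2=d(N-2)$.

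Poles in one fibre have proportional residues. Now $(\alpha\otimes\alpha)^\circ$ and $(\alpha'\otimes\alpha')^\circ$ are proportional only if $\alpha,\alpha'$ are parallel or orthogonal. So a fibre contains at most two poles. If it contains two, with ramification indices $e,e'$, then $\alpha\perp\alpha'$ and $\kappa_\alpha/e=-\kappa_{\alpha'}/e'$. By (\ref{horn}), every $\alpha$ not parallel to $\gamma$ or $\beta$ lies over $0$ or $\infty$. Hence $|\A|\leq6$.

For $G_2$ the fibre over $0$ is an orthogonal pair, with one root from each orbit, and $e+e'=d$ divides $4$. Since $\kappa_\alpha+\kappa_{\alpha'}=\frac23$ we have $e\neq e'$. So $\{e,e'\}=\{1,3\}$, which gives the stated weights.
\end{proof}

\begin{prop}\label{F4nec}
If the system $F_4$ with non-zero real weights $\kappa,\kappa'$ has a trigonometric transform, then $\{\kappa,\kappa'\}=\{\frac23,-\frac13\}$.
\end{prop}

\begin{proof}
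Here $\kappa+\kappa'=\frac13$. Let $\kappa'$ be the weight of the roots $e_i\pm e_j$, and take $\gamma$ as in Proposition \ref{flat}. Each plane $\Pi=\{x_l=0,\ x_i\pm x_j\pm x_k=0\}$ contains a subsystem $A_2$ of weight $\kappa'$. We can choose one with $\gamma_\Pi\neq0$ and $\gamma_X\neq0$, where $X=\Pi^\perp$. Indeed, take $l$ with $\gamma_l\neq0$. Some choice of signs works unless $\gamma$ is parallel to $e_l$, and then any other index works.

The plane $X$ contains three roots of weight $\kappa$, and the other roots project to the three lines orthogonal to these. By symmetry and the trace, each such line has weight $\frac23-\kappa$. Assume $\kappa\neq\frac23$, so that $\A_X$ is of type $G_2$. We show that it has a trigonometric transform.

Put $x=p+tu$ as in (\ref{restr}), passing to a root of $t$ if necessary. The residue of $\Omega$ is $\frac32\kappa'$ times the projection onto $\Pi$. The finite part is $\Omega_X\oplus\sigma\,\Id_\Pi$ for a scalar form $\sigma$, by invariance under the Weyl group of $\Pi$. The order of $e^{\beta_j(y)}$ in $t$ is $\frac32\kappa'\beta_j(\gamma_\Pi)$, and we choose the signs in (\ref{hatomega}) to make it non-negative.

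If this order is zero, then $\beta_j$ is orthogonal to $\gamma_\Pi$ and $\gamma_X$. At $t=0$ we then have
\[
\beta_j(y)=\lambda_j\zeta(p)+\lambda_j'\zeta'(u)+{\rm const}\,,\qquad(\lambda_j,\lambda_j')\neq0\,.
\]
Here $d\zeta$ is the component of $\Omega_X\gamma_X$ orthogonal to $\gamma_X$, and $\zeta'$ is the analogous function for the subsystem in $\Pi$. Both are non-constant by Lemma \ref{gauss}(b). So for generic $u$ no binomial in (\ref{hatomega}) vanishes identically at $t=0$.

Comparing residues now shows that $C(\gamma_\Pi)$ is the projection onto $\Pi$. Since $C(\gamma)=\Id$, both $C(\gamma_\Pi)$ and $C(\gamma_X)$ have scalar $X$-blocks. The finite part of $dy$ is $\Omega_X\gamma_X+\sigma\gamma_\Pi$. Hence the traceless part of $\Omega_X$ is a constant combination of $d\zeta$ and forms $d\log(1-s_j'e^{\lambda_j\zeta})$. The $\lambda_j$ are commensurable, because each $e^{\lambda_j\zeta}$ is algebraic by (\ref{horn}). So Lemma \ref{crit} applies to $\A_X$.

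By Proposition \ref{planar} we conclude that $\kappa\in\{\frac23,1,-\frac13\}$. An isometry exchanges the two orbits of mirrors, so the same holds for $\kappa'$. The condition $\kappa+\kappa'=\frac13$ completes the proof.
\end{proof}

This remaining case does occur. In the next statement the coordinates are orthonormal and $G_V=-6\,\Id$.

\begin{prop}\label{F4}
Let $F$ be the rational solution of type $F_4$ in which $e_i\pm e_j$, $e_i$ and $e_1\pm e_2\pm e_3\pm e_4$ have multiplicities $1$, $-4$ and $-1$. Then
\[
S_{e_1}F=\frac16y_1^3+\frac12y_1\sum_{i=2}^4y_i^2+\sum_{2\leq i<j\leq4}\big[f(y_i+y_j)+f(y_i-y_j)\big]-4\sum_{i=2}^4f(y_i)\,,
\]
which is a trigonometric solution of type $B_3$.
\end{prop}

\begin{proof}
Let $\Delta=\prod(x_1\pm x_2\pm x_3\pm x_4)$ and
\[
Q_2=x_1^4+x_3^4+x_4^4-2(x_1^2x_3^2+x_1^2x_4^2+x_3^2x_4^2)+2x_2^2(x_1^2+x_3^2+x_4^2)-3x_2^4\,.
\]
Define the other $Q_i$ by permuting indices. With $u,v=x_1\pm x_2$ and $a,b=x_3\pm x_4$, put
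\[
N_+=u(v^2-a^2)(v^2-b^2)\,,\qquad N_-=v(u^2-a^2)(u^2-b^2)\,.
\]
Then
\[
N_++N_-=(u+v)\big[uv(u^2-uv+v^2-a^2-b^2)+a^2b^2\big]=2x_1Q_2\,,
\]
and exchanging $x_1$ with $x_2$ gives $N_+-N_-=2x_2Q_1$. Set
\[
w_i=\rho\,\frac{x_i}{Q_i}\,,\qquad\rho=\frac{Q_1Q_2Q_3Q_4}{\Delta^2}\,.
\]
Thus $w_1\pm w_2=\rho N_\pm/(Q_1Q_2)$, and $N_+N_-=(x_1^2-x_2^2)\Delta$. These identities and their permutations give
\begin{align*}
H_{12}&=\log\frac{N_+}{N_-}=\log\frac{w_1+w_2}{w_1-w_2}\,,\\
H_{11}&=\log\frac{\prod_{j>1}(x_1^2-x_j^2)}{x_1^4\,\Delta}=\log\frac{\prod_{j>1}(w_1^2-w_j^2)}{w_1^4}\,,
\end{align*}
and likewise for the other entries. So $H(x)$ is the Hessian at $w$ of a rational solution of type $B_4$. From $y_j=H_{1j}$ we get $w_j=w_1\tanh(y_j/2)$ for $j>1$, and $y_1=2\log w_1-2\sum_{j>1}\log\cosh(y_j/2)$. For distinct $i,j>1$, substitution gives
\begin{align*}
H_{ij}&=f''(y_i+y_j)-f''(y_i-y_j)\,,\\
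H_{ii}&=y_1+\sum_{l\neq1,i}\big[f''(y_i+y_l)+f''(y_i-y_l)\big]-4f''(y_i)\,.
\end{align*}
This is the Hessian of the stated function.
\end{proof}

\begin{thm}\label{coxeter}
Let $\A$ be the set of positive roots of an irreducible finite Coxeter group of rank $n\geq2$, with non-zero real invariant multiplicities such that $G_V\neq0$. Its rational solution is Legendre equivalent to a trigonometric solution exactly in the following cases:
\begin{itemize}
\item types $A_n$, $B_n$ and $D_n$;
\item type $F_4$, when one weight is $-2$ times the other;
\item type $G_2$, when one weight is $-3$ times the other.
\end{itemize}
\end{thm}

\begin{proof}
The classical cases follow from the sufficiency argument of Theorem \ref{euclid}. Example \ref{G2} and Propositions \ref{planar}--\ref{F4} deal with $F_4$ and with $I_2(m)$ for $m\geq6$; for both $F_4$ and $G_2$ an isometry exchanges the two orbits of mirrors. The remaining systems have one orbit, so they are Euclidean. Those of types $I_2(5),H_3,H_4,E_7,E_8$ have more than $n^2$ vectors, and so are not listed in Theorem \ref{euclid}. The system $E_6$ has $36$ vectors. A listed system of rank six with $36$ vectors has four in some plane, and $E_6$ does not.
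\end{proof}

\section{Trigonometric solutions and exceptional root systems}

Let $\mathcal R$ be an irreducible crystallographic root system spanning $U$, of rank $r=n-1$. Let $V=\CC\gamma\oplus U$ be an orthogonal sum with $(\gamma,\gamma)=1$, and write $y=y_0\gamma+\bar y$. Consider
\begin{equation}\label{roottrig}
\hat F=\frac16y_0^3+\frac12y_0(\bar y,\bar y)+P(\bar y)+\sum_{\beta\in\mathcal R_+}m_\beta f(\beta(y))\,,
\end{equation}
where $P$ is any cubic and the $m_\beta\in\CC^*$ are Weyl invariant. Up to rescaling, the root system solutions of \cite{MH,BG,AF1} for reduced $\mathcal R$ have this form.

\begin{thm}\label{except}
If $\mathcal R$ is of type $G_2,F_4,E_6,E_7$ or $E_8$, then (\ref{roottrig}) is not Legendre equivalent to the rational solution of any complex $\vee$-system.
\end{thm}

\begin{proof}
Suppose that it is. Define $T$ and $\TT$ using the root lattice. The argument does not use the normalisation of the scalar $G_V$.

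\emph{Step 1: $\PP\TT$ is finite over $\TT$.} Since $\hat\Omega(\gamma)=\Id$, we have $dy=\Omega(\gamma)dx$. So the derivations $\partial/\partial y^i$ preserve $\PP$ as well as $\TT$, and the third derivatives of $\hat F$ lie in $\PP\cap\TT$. Consider the $\TT$-vector space of derivations $\sum g_i\,\partial/\partial\bar y^i$ of $\TT$ that annihilate $\PP\cap\TT$. It is stable under differentiation of the coefficients, so its reduced echelon basis has constant coefficients. A constant field in this space is tangent to every polar divisor $e^\beta=1$, and hence is zero. Thus $\PP\cap\TT$ has transcendence degree $n-1$, which proves the claim.

\emph{Step 2: a limit of the trigonometric form.} Number the simple roots so that $\beta_r$ has the largest coefficient $h$ in the highest root. For the five types $h=3,4,3,4,6$. The other simple roots generate a system $\mathcal R'$ whose components are of type $A$. Blow up the curve $e^{\beta_1}=\dots=e^{\beta_{r-1}}=1$ in $T$, on which $q=e^{\beta_r}$ is a coordinate. Let $D$ be a prime divisor on a smooth model of $\PP\TT$ lying over the resulting divisor.

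Modulo scalars, the residue of $\hat\Omega$ along $D$ is a positive multiple of $R=\sum_{\mathcal R'_+}m_\beta\,\beta\otimes\beta$. This operator is a non-zero scalar on the span of each component of $\mathcal R'$. So it is diagonalisable, and its kernel $X$ has an orthonormal basis $\gamma,\nu$ with $\nu\in U$. Put $b=\beta_r(\nu)$. The traceless part of the $X$-block of $\hat\Omega^D$ is
\begin{equation}\label{omega}
\omega=\left[\frac1b\begin{pmatrix}0&1\\1&0\end{pmatrix}+\frac{b^2}2\,\phi(q)\begin{pmatrix}-1&0\\0&1\end{pmatrix}\right]\frac{dq}q\,,\qquad
\phi={\rm const}+\sum_{k=1}^h\frac{k^3M_k}2\,\frac{q^k+1}{q^k-1}\,.
\end{equation}
Here $M_k$ is the sum of $m_\beta$ over the roots in which $\beta_r$ has coefficient $k$.

For $G_2$ and $F_4$ the roots with coefficient $h$ are long and those with coefficient $h-1$ are short. So $M_h$ and $M_{h-1}$ are non-zero in all five types. The poles of $\phi$ are therefore roots of unity of order at most $h$, and include all those of orders $h$ and $h-1$. In particular there are at least three. No rotation of prime order $p$ preserves this set: $p$ is coprime to $h$ or to $h-1$, and the rotation would produce a pole of order at least $2(h-1)>h$. Thus $\phi\notin\CC(q^j)$ for $j>1$. Also, since $\phi$ is not constant, the values of $\omega$ have no common eigenvector.

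\emph{Step 3: the same limit of the rational form.} Scale $x$ so that its coordinates lie in $\PP$. Let $t$ be a local equation of $D$, and put
\[
v_\alpha={\rm ord}_D\,\alpha(x)\,,\qquad\Pi_l={\rm span}\{\alpha:v_\alpha\geq l\}\,,\qquad W_l=\Pi_l/\Pi_{l+1}\,.
\]
Comparing residues shows that $R$ is a linear combination of the $G_{\Pi_l}$. The leading coefficient $(\xi(x)t^{-l})|_D$ is a linear function of $\xi\in W_l$. Call $\ell\subset W_l$ a \emph{line of level $l$} if it is spanned by the class of some $\alpha$ with $v_\alpha=l$. Let $g_\ell$ be the leading coefficient of one such $\alpha$, and let $\Pi_\ell\subset\Pi_l$ be the preimage of $\ell$. Modulo scalars,
\[
\hat\Omega^D=\sum_\ell B_\ell\dlog g_\ell\,,\qquad B_\ell=G_{\Pi_\ell}-G_{\Pi_{l+1}}\,.
\]
By (V1), each $B_\ell$ preserves the flag $\{\Pi_l\}$ and commutes with $R$. So it preserves each $X\cap\Pi_l$, and by Step 2 these intersections are $0$ or $X$. Hence for one value of $l$ the plane $X$ is identified with the kernel of $R$ on $W_l$.

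The lines of level $l$ span $W_l$, and by (V1) they are eigenlines of $R$. Those that lie in $X$, say $\ell_1,\dots,\ell_k$, therefore span $X$. The operators $B_\ell$ act on $X$ as follows.
\begin{itemize}
\item If $\ell$ has level greater than $l$, then $B_\ell$ acts as zero.
\item If $\ell$ has level $l$, the image lies in $\ell$. So $B_\ell$ acts as zero unless $\ell$ is one of the $\ell_i$.
\item If $\ell$ has level less than $l$, then by (V1) every $\ell_i$ is an eigenline of $B_\ell$.
\end{itemize}
Every $\ell_i$ is also an eigenline of $\sum_iB_{\ell_i}$, which acts on $X$ as $G_{\Pi_l}$. If $k=2$, all the $B_\ell$ would then be diagonal on $\ell_1\oplus\ell_2$, contrary to Step 2. So $k\geq3$. The operators of the third kind and the sum $\sum_i B_{\ell_i}$ are thus scalar on $X$, and
\[
\omega=\sum_{i=1}^k(B_{\ell_i}|_X)^\circ\dlog(g_{\ell_i}/g_{\ell_1})\,.
\]
By linearity of the leading coefficient, each ratio here is an affine function of $\tau=g_{\ell_2}/g_{\ell_1}$. As $\omega\neq0$, the function $\tau$ is not constant. So $\omega$ is a rational form on the $\tau$-line. Its poles lie among $k$ distinct points, and the residue at the $i$th point has $\ell_i$ as an eigenline. A non-zero traceless $2\times2$ matrix has at most two eigenlines. Hence at most two poles on the $\tau$-line have residues proportional to any one matrix.

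\emph{Step 4: comparison.} By (\ref{omega}), $dq/q$ is a rational form in $\tau$ and $\phi(q)\in\CC(\tau)$. In particular $q$ and $\tau$ are algebraically dependent. So $dq/q$ has simple poles with rational residues on the $\tau$-line, and some power of $q$ lies in $\CC(\tau)$. Thus $\CC(\tau)\cap\CC(q)=\CC(q^j)$ for some $j$. This field contains $\phi$, so $j=1$ and $q$ is a rational function of $\tau$. The poles of $\phi$ now give at least three poles on the $\tau$-line with residues proportional to ${\rm diag}(-1,1)$. This contradicts Step 3.
\end{proof}

\section{Comments}

Theorems \ref{coxeter} and \ref{except} show that the correspondence of \cite{RS} does not extend to all Weyl groups, from either side. Complex $\vee$-systems with a trigonometric transform have not been classified here. Positivity enters Theorem \ref{euclid} through Lemmas \ref{inj} and \ref{face}, and Example \ref{G2} shows that Lemma \ref{birat} fails without it, since $w_1/w_2$ has degree four. The exceptional ratios $-2$ and $-3$ also occur among the trigonometric solutions of the commutativity equations in \cite{AF2}. It would be interesting to know whether such non-birational cases exist in arbitrarily high rank.

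The map (\ref{horn}) is a Horn parametrisation, and Proposition \ref{blocks}(b) says that the polytope $\mathbb P(\overline K)$ is a product of simplices. Clarke and Cox \cite{CC} conjectured a conclusion of the same kind for polytopes with strict linear precision. The proof of Lemma \ref{face} uses the $\vee$-conditions, so it does not apply directly to their setting.

\end{document}
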